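# The Saint-Petersburg Birkhoff spectrum from one power series and the law of large numbers

Claude

*Autonomous unpublished manuscript*

## 1. The theorem, earlier work, and what is new

Write each $x\in(0,1]$ in its binary expansion with infinitely many 1's, and let $T$ be the doubling map, which shifts the digits. The Saint-Petersburg potential is $\varphi(x)=2^r$ when the expansion of $x$ begins with $0^r1$. Put

$$S_n(x)=\sum_{k=0}^{n-1}\varphi(T^kx),\qquad E(\alpha)=\{x: S_n(x)/n\to\alpha\},\qquad c_j=2^j-1 .$$

For $q>0$, let $t(q)$ be the unique real solution of $\sum_{j\ge1}2^{-tj-qc_j}=1$. The main theorem of Kim, Liao, Rams and Wang [KLRW, Theorem 1.1] is the following.

**Theorem 1.** *For every $\alpha\ge1$,*

$$\dim_H E(\alpha)=D(\alpha):=\inf_{q>0}\{t(q)+q\alpha\}.$$

*The function $D$ is strictly increasing and concave on $[1,\infty)$, and real-analytic on $(1,\infty)$. Moreover $D(1)=0$, and $D(\alpha)\to1$ as $\alpha\to\infty$.*

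Two details of the wording in [KLRW] need care. The root $t(q)$ is called positive there, but it is negative for $q\ge1$. Also, analyticity must be understood on the open interval, since $D'(1+)=\infty$. Both facts follow from the proof below.

**Earlier work.** The proof in [KLRW] first establishes a transference lemma, which identifies $E(\alpha)$ with a level set for a map with infinitely many branches. It then follows the methods of [FLWW, FJLR]. From the transfer operator theory of [HMU] it imports ergodic Gibbs measures, formulas for the derivatives of the pressure, and the boundary behaviour of $t$. Iommi and Jordan [IJ] treat general quotients of Birkhoff sums for maps with infinitely many branches, also by thermodynamic formalism. I know of no simpler published proof of Theorem 1, though I could not search the literature.

**What is new.** The contribution is a self-contained proof that uses only calculus and the strong law of large numbers for independent, identically distributed variables.

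- **No thermodynamic formalism is needed.** The Gibbs measure of [KLRW] is written directly as a product measure, and one exact identity gives both dimension bounds.
- **No transference lemma is needed.** The upper bound requires only a subsequence of scales. The lower bound requires only typical points, for which monotonicity fills in the other scales.
- **A change of variables replaces the pressure by a power series.** The limit $q\to\infty$ becomes a regular point, which settles the endpoint $\alpha=1$. The optimal parameter then comes from the intermediate value theorem.

Computing dimensions with product measures is the classical method of Eggleston and Billingsley [E, B]. The block decomposition below is the one in [KLRW].

Sections 2 and 3 prove Theorem 1. Section 4 is a supplement that proves the other two theorems of [KLRW] together, with a shorter construction.

## 2. A standard lemma

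Let $I_n(x)$ be the dyadic interval $(k2^{-n},(k+1)2^{-n}]$ containing $x$. It consists of the points that share the first $n$ digits of $x$. For a Borel probability measure $\mu$ on $(0,1]$, put

$$d_\mu(x)=\liminf_{n\to\infty}\frac{-\log_2\mu(I_n(x))}{n}.$$

We include the proof of the following textbook fact for completeness.

**Lemma (Billingsley).** *Let $E$ be a Borel set and $s\ge0$.*

*(a) If $d_\mu\le s$ everywhere on $E$, then $\dim_HE\le s$.*

*(b) If $\mu(E)=1$ and $d_\mu\ge s$ almost everywhere, then $\dim_HE\ge s$.*

*Proof.* (a) Let $r>s$. For every $N$, the dyadic intervals $I$ with $|I|\le2^{-N}$ and $\mu(I)\ge|I|^r$ cover $E$. The maximal ones are disjoint, so they form a cover with $\sum|I|^r\le1$.

(b) Let $0<r<s$. There are $N$ and a set $E'\subset E$ of positive measure on which $\mu(I_n(x))\le2^{-nr}$ for all $n\ge N$. An interval $U$ with $2^{-n-1}\le|U|<2^{-n}$, where $n\ge N$, meets at most two dyadic intervals of order $n$. Hence $\mu(U\cap E')\le2(2|U|)^r$. Every cover of $E$ by short intervals therefore has $\sum|U|^r\ge2^{-1-r}\mu(E')$. ∎

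## 3. Proof of Theorem 1

### Step 1. A family of probability vectors

Since $c_j/j\to\infty$, the power series

$$F(u,z)=\sum_{j\ge1}u^jz^{c_j-j}=u+u^2z+u^3z^4+\cdots$$

converges locally uniformly for $u\in\mathbb C$, $|z|<1$. For $0\le z<1$, we have $F_u>0$ when $u>0$, and $F(\frac12,z)<1\le F(1,z)$. So $F(u,z)=1$ has a unique positive root $u=u(z)$, which lies in $(\frac12,1]$. By the implicit function theorem, $u$ is analytic on $[0,1)$, including at $0$. Also

$$u(0)=1,\qquad u(z)\to\tfrac12\quad(z\uparrow1).\tag{1}$$

Indeed, for any $v>\frac12$ we have $F(v,z)\uparrow\sum_{j\ge1} v^j>1$ as $z\uparrow1$, so eventually $u(z)<v$.

The numbers $p_j=u(z)^jz^{c_j-j}$ form a probability vector. When $z=2^{-q}$, comparison with the equation defining $t(q)$ gives

$$t(q)+q=-\log_2u(z),\qquad p_j=2^{-t(q)j-qc_j}.\tag{2}$$

The two means

$$M=\sum jp_j=uF_u,\qquad C=\sum c_jp_j=uF_u+zF_z$$

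are finite and continuous on $[0,1)$, and $C\ge M\ge1$. At $z=0$ both equal $1$. As $z\uparrow1$, the mean $M\le\sum ju^j$ stays bounded by (1), while $u>\frac12$ gives $C\ge\frac12\sum z^{c_j-j}\to\infty$. By the intermediate value theorem,

$$\text{every }\alpha>1\text{ equals }C/M\text{ for some }z=2^{-q}\in(0,1).\tag{3}$$

### Step 2. An exact identity

Cut the expansion of $x$ after each 1:

$$x=[0^{n_1-1}1\;0^{n_2-1}1\cdots],\qquad L_\ell=n_1+\dots+n_\ell .$$

This identifies $(0,1]$ with the set of all sequences of positive integers. A block of length $j$ contributes $2^{j-1}+\dots+2+1=c_j$ to the Birkhoff sum, so $S_{L_\ell}=c_{n_1}+\dots+c_{n_\ell}$.

For $q>0$, let $\mu_q$ be the law of $x$ when the $n_k$ are independent with distribution $(p_j)$. The interval $I_{L_\ell}(x)$ is exactly the set of points with the same first $\ell$ blocks as $x$. Its measure is therefore $p_{n_1}\cdots p_{n_\ell}$. By (2), for every $x$,

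$$\boxed{\;\frac{-\log_2\mu_q(I_n(x))}{n}=t(q)+q\,\frac{S_n(x)}{n}\qquad\text{for }n=L_1,L_2,\dots\;}\tag{4}$$

### Step 3. The dimension formula

**Upper bound.** By (4), $d_{\mu_q}\le t(q)+q\alpha$ everywhere on $E(\alpha)$, for every $q>0$. Part (a) of the lemma gives $\dim_HE(\alpha)\le D(\alpha)$. By (1) and (2),

$$D(1)=\inf_{0<z<1}\bigl(-\log_2u(z)\bigr)=0,$$

so the case $\alpha=1$ is complete.

**Lower bound.** Let $\alpha>1$ and choose $q$ as in (3). By the strong law of large numbers, $\mu_q$-almost surely

$$L_\ell/\ell\to M,\qquad S_{L_\ell}/\ell\to C.$$

Hence $L_{\ell+1}/L_\ell\to1$ and, using (4), along $n=L_\ell$ we have

$$\frac{S_n(x)}n\to\alpha,\qquad\frac{-\log_2\mu_q(I_n(x))}n\to t(q)+q\alpha .$$

Both numerators are nondecreasing in $n$. Since $L_{\ell+1}/L_\ell\to1$, both limits hold along all integers. Thus $\mu_q(E(\alpha))=1$, and part (b) of the lemma gives $\dim_HE(\alpha)\ge t(q)+q\alpha\ge D(\alpha)$. Together with the upper bound, this proves

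$$\dim_HE(\alpha)=D(\alpha)=t(q)+q\alpha\qquad\text{when }\alpha=C/M.\tag{5}$$

### Step 4. The shape of the spectrum

As an infimum of affine functions, $D$ is concave. If $1\le\alpha'<\alpha$ and $q$ is as in (5), then $D(\alpha')\le t(q)+q\alpha'<D(\alpha)$. So $D$ is strictly increasing.

By (5), (2) and (1), we have $1\ge D(C/M)\ge-\log_2u(z)\to1$ as $z\uparrow1$. Hence $D(\alpha)\to1$ as $\alpha\to\infty$.

Finally, $t$ is analytic by (2). Differentiate $\sum p_j=1$ twice in $q$, which is allowed termwise by locally uniform complex convergence. This gives

$$t'=-C/M,\qquad Mt''=(\ln2)\sum_j(jt'+c_j)^2p_j>0 .$$

The inequality is strict because $c_j/j$ is not constant. By the inverse function theorem, the solution $q=q(\alpha)$ of $-t'(q)=\alpha$ is analytic on $(1,\infty)$. Therefore so is $D(\alpha)=t(q(\alpha))+\alpha q(\alpha)$, with $D'(\alpha)=q(\alpha)$. This proves Theorem 1. ∎

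## 4. Supplement: fast growing sums

Let $f$ be either $\varphi$ or $x\mapsto1/x$. In both cases $\varphi\le f\le2\varphi$. Put $S_nf(x)=\sum_{p=1}^{n}f(T^{p-1}x)$, and call $f(T^{p-1}x)$ the contribution of place $p$. Let

$$E_\Psi(\beta)=\{x:S_nf(x)/\Psi(n)\to\beta\}.$$

**Theorem 2** ([KLRW, Theorems 1.2 and 1.3]).

1. *If $\Psi(n)$ is $n\log n$, $n^a$ with $a>1$, or $2^{n^\gamma}$ with $0<\gamma<\frac12$, then $\dim_HE_\Psi(\beta)=1$ for all $\beta\in[0,\infty]$.*
2. *If $\Psi(n)=2^{n^\gamma}$ with $\frac12\le\gamma<1$, then $E_\Psi(\beta)$ has dimension $1$ for $\beta\in\{0,\infty\}$ and is empty otherwise.*
3. *If $\Psi(n)=2^{n^\gamma}$ with $\gamma\ge1$, then $E_\Psi(\beta)$ has dimension $1$ for $\beta=0$ and is empty otherwise.*

The substantial case is part 1 with $0<\beta<\infty$. In [KLRW] the times are fixed first, and each increment of $\Psi$ is approximated using a growing number of runs of zeros. We fix the increments first, as powers of two, and let $\Psi$ determine the times. One run per stage then suffices for both potentials. The remaining cases essentially follow [KLRW].

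*Proof.* We use one consequence of the lemma:

$(*)$ Prescribing the digits on a set $J$ of places of upper density at most $\theta<1$ leaves a set of dimension at least $1-\theta$.

To see this, choose the other digits by fair coin tosses. On the resulting set, $-\log_2\mu(I_n(x))=n-\#(J\cap[1,n])$, so part (b) of the lemma applies.

**Part 1 with $0<\beta<\infty$.** Regard $\Phi=\beta\Psi$ as a function of a large real variable, and put $h=\ln\Phi$. Then $h'=O(h^{-\rho})$ for some $\rho>1$. For the first two families take $\rho=2$, and for the third take $\rho=1/\gamma-1$.

Starting from a large $W_1$, define

$$k_i=\Big\lfloor\log_2\frac{W_i}{\ln\ln W_i}\Big\rfloor,\qquad W_{i+1}=W_i+2^{k_i+1},\qquad N_i=\lceil\Phi^{-1}(W_i)\rceil .$$

Then $W_i\to\infty$, $k_i\to\infty$, $k_i=O(\ln W_i)$ and $N_i=o(W_i)$. Also $\ln(W_{i+1}/W_i)\asymp1/\ln\ln W_i$, so $W_{i+1}\sim W_i$. The mean value theorem for $h$ gives, for some $c>0$,

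$$N_{i+1}-N_i\ge c\,\frac{(\ln W_i)^\rho}{\ln\ln W_i}-1,\qquad\text{so}\qquad\frac{k_i}{N_{i+1}-N_i}\to0 .$$

After discarding finitely many indices, we can prescribe the word $1\,0^{k_i}1^{k_i}$ in the last $2k_i+1$ places of each interval $(N_i,N_{i+1}]$. These words occupy a set of density zero. Fix $m\ge2$, and also prescribe a 1 at each multiple of $m$ outside these words. By $(*)$, the resulting set has dimension at least $1-1/m$. Let $x$ belong to it.

At a point beginning with $0^r1^k$, we have $2^r\le f\le2^r/(1-2^{-k})$. Summing over $1\le r\le k_i$, the zeros of the $i$-th word contribute

$$(1+o(1))\,2^{k_i+1}=(1+o(1))(W_{i+1}-W_i).$$

For every other place $p$, a 1 occurs among the places $p,\dots,p+m-1$, either at a multiple of $m$ or at the start of a prescribed word. Such a place contributes at most $2^m$. Therefore

$$S_{N_i}f(x)=(1+o(1))W_i+O(2^mN_i)\sim W_i .$$

For $N_i\le n<N_{i+1}$, we have $W_i\le\Phi(n)<W_{i+1}$. Since $S_nf$ increases and $W_{i+1}\sim W_i$, it follows that $S_nf(x)\sim\Phi(n)$. So $x\in E_\Psi(\beta)$. Now let $m\to\infty$.

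**The case $\beta=0$.** Prescribe a 1 at every multiple of $m$. Then $S_nf\le2^mn=o(\Psi(n))$. Apply $(*)$ and let $m\to\infty$.

**The case $\beta=\infty$ in parts 1 and 2.** Choose $\delta\in(0,1)$ with $\log\Psi(n)=o(n^\delta)$. Prescribe $\lfloor2^{i\delta}\rfloor$ zeros immediately after each place $2^i$. The prescribed places have density zero. For $2^i<n\le2^{i+1}$,

$$S_nf(x)\ge\varphi(T^{2^i}x)\ge2^{(n/2)^\delta-1}.$$

Hence $S_nf(x)/\Psi(n)\to\infty$, and $(*)$ applies.

**Emptiness in part 2.** Suppose $S_nf(x)\sim\beta\Psi(n)$ with $0<\beta<\infty$. Since $\Psi(n+1)\sim\Psi(n)$, we have $f(T^nx)=o(\Psi(n))$. The block following place $L=L_\ell$ has length $j=n_{\ell+1}$ and contributes at most $2^{j+1}\le4f(T^Lx)=o(\Psi(L))$. Thus $\Psi(L+j)\sim\Psi(L)$, that is, $(L+j)^\gamma-L^\gamma\to0$. But

$$\bigl(L+\tfrac12\sqrt L\bigr)^\gamma-L^\gamma\sim\tfrac\gamma2L^{\gamma-1/2}\ge\tfrac14 .$$

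So $n_{\ell+1}\le\frac12\sqrt{L_\ell}$ for all large $\ell$. This gives $S_Lf(x)=O(L\,2^{\sqrt L/2})=o(\Psi(L))$, a contradiction.

**Emptiness in part 3.** For any $x$ and $L=L_\ell$,

$$S_Lf(x)\le2\sum_{k\le\ell}(2^{n_k}-1)\le2^{L+1}\le2\Psi(L).$$

This excludes $\beta=\infty$. Place $L$ contributes at most $2$, so $S_Lf/S_{L-1}f\to1$, whereas $\Psi(L)/\Psi(L-1)\ge2$. This excludes $0<\beta<\infty$. ∎

## References

These are cited for credit only. No proof above depends on them.

- **[B]** P. Billingsley, *Ergodic Theory and Information*, Wiley, 1965.
- **[E]** H. G. Eggleston, The fractional dimension of a set defined by decimal properties, *Quart. J. Math.* 20 (1949).
- **[FJLR]** A.-H. Fan, T. Jordan, L. Liao, M. Rams, Multifractal analysis for expanding interval maps with infinitely many branches, *Trans. Amer. Math. Soc.* 367 (2015).
- **[FLWW]** A.-H. Fan, L. Liao, B.-W. Wang, J. Wu, On Khintchine exponents and Lyapunov exponents of continued fractions, *Ergodic Theory Dynam. Systems* 29 (2009).
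- **[HMU]** P. Hanus, R. D. Mauldin, M. Urbański, Thermodynamic formalism and multifractal analysis of conformal infinite iterated function systems, *Acta Math. Hungar.* 96 (2002).
- **[IJ]** G. Iommi, T. Jordan, Multifractal analysis for quotients of Birkhoff sums for countable Markov maps, *Int. Math. Res. Not.* (2015).
- **[KLRW]** D. H. Kim, L. Liao, M. Rams, B.-W. Wang, Multifractal analysis of the Birkhoff sums of Saint-Petersburg potential, arXiv, July 2017.
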